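# Arboricity Governs the Cost of Symmetry Breaking in the Node-Capacitated Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study graph problems in the node-capacitated clique. In this model each of $n$ nodes knows its own neighbors in an input graph and may exchange $O(\log n)$ messages per round with arbitrary nodes. Augustine et al. (SPAA 2019) gave algorithms for maximal independent set, maximal matching and breadth-first search whose running times grow linearly with the arboricity $\alpha$. They expected such a dependence to be unavoidable, and left a proof open. We give a proof for all $\alpha\le n^{1/2-\varepsilon}$: each of the three problems requires $\Omega(\alpha/\log n)$ rounds, even with shared randomness. The same bound holds for approximating minimum vertex cover within a small power of $n$. We also compute a maximal independent set and a maximal matching in $O(\alpha/\log\alpha+\operatorname{polylog}n)$ rounds. Hence, for $n^{\varepsilon}\le\alpha\le n^{1/2-\varepsilon}$, the complexity of both problems is $\Theta(\alpha/\log n)$.

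## 1 Introduction

Let $G=(V,E)$ be a graph whose $n$ vertices are the nodes of a network. Each node knows its neighbors in $G$ and can contact any other node, but it can handle only a few messages at a time. This is the *node-capacitated clique* (NCC), introduced by Augustine, Ghaffari, Gmyr, Hinnenthal, Kuhn, Li and Scheideler [1] as a model of overlay networks.

A node of high degree has no time to talk to all of its neighbors, and it is not obvious how much this matters. Augustine et al. compute a minimum spanning tree of any graph in $O(\log^4 n)$ rounds. For maximal independent set (MIS) and maximal matching, their bound is $O((\alpha+\log n)\log n)$, where $\alpha$ is the arboricity. For breadth-first search (BFS) in a graph of diameter $D$, it is $O((\alpha+D+\log n)\log n)$. They state their belief that many problems need time linear in $\alpha$, with MIS as the example. They add that a proof seems to lie beyond the available techniques in multi-party communication complexity [1, Sec. 1.3].

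We prove this lower bound for arboricity up to $n^{1/2-\varepsilon}$. We also improve the upper bound, so that the two agree up to a constant factor when $\alpha$ is polynomial in $n$ and lies in this range.

### 1.1 Problem definition

**Definition 1.1.** In the NCC with *capacity* $\kappa$, the nodes are $V=[n]$, and the input of a node is its set of neighbors in $G$. In each synchronous round, a node may send up to $\kappa$ messages of $O(\log n)$ bits to arbitrary nodes. It receives at most $\kappa$ messages, and the network drops any excess. Local computation is free. The *standard* capacity is $\kappa=\Theta(\log n)$.

**Definition 1.2.** The *arboricity* of $G$ is the least number of forests whose union is $G$.

We use two standard facts. A graph of arboricity at most $\alpha$ has an orientation with out-degrees at most $\alpha$. If a graph can be emptied by repeatedly deleting a vertex of degree at most $\alpha$, then its arboricity is at most $\alpha$.

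All nodes know $n$ and an upper bound $\alpha\ge2$ on the arboricity. Each node outputs its own part of the solution: whether it belongs to the independent set or the cover, its partner in the matching, or its distance from the BFS source. Logarithms are in base 2. A *word* has $O(\log n)$ bits, and *w.h.p.* means with probability $1-n^{-c}$ for any desired constant $c$.

### 1.2 Results

We begin with the upper bound.

**Theorem 1.** *With the standard capacity, an MIS and a maximal matching can be computed w.h.p. in $O(\alpha/\log\alpha+\operatorname{polylog}n)$ rounds. If all nodes are within distance $D$ of the source, BFS can be performed within $D$ times this bound.*

Our main result is the following lower bound, which holds for every capacity.

**Theorem 2.** *For every $\varepsilon\in(0,1/2)$ there is $c>0$ such that the following holds for all sufficiently large $n$, all integers $500\le\alpha\le n^{1/2-\varepsilon}$ and all $\kappa\ge1$. Suppose that a $T$-round algorithm, possibly using shared randomness, solves one of the problems below with probability at least $1/2$ on every $n$-node graph of arboricity at most $\alpha$. Then $T\ge c\alpha/\kappa$.*

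1. *Maximal independent set.*
2. *Maximal matching.*
3. *BFS, even under the promise that all nodes are within distance $3$ of the source.*
4. *Minimum vertex cover, approximated within a factor $n^{\varepsilon/4}$.*

Together, the two theorems determine the complexity for polynomial arboricity.

**Corollary 1.** *With the standard capacity and $n^\varepsilon\le\alpha\le n^{1/2-\varepsilon}$, the randomized round complexity of MIS, maximal matching and depth-3 BFS is $\Theta(\alpha/\log n)$.*

### 1.3 Discussion of the results

**The meaning of the bound.** A node needs $\alpha/\kappa$ rounds to transmit $\alpha$ identifiers. Theorem 2 says that no algorithm improves on this by more than a constant factor, even when each node outputs only one bit.

**Why cuts do not suffice.** Split the nodes between Alice and Bob, and suppose that Alice holds $t$ of them. She can compute an MIS of her induced subgraph and announce it using $t$ bits. Bob knows every edge across the cut, so he can extend her set to an MIS of $G$. A reduction across a single cut therefore gives no useful bound. Our proof must treat many nodes as separate players, although every edge is known to two of them.

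**Coloring is easier.** The remaining arboricity-dependent bound in [1, Table 1] is $O((\alpha+\log n)\log^{3/2}n)$ rounds for $O(\alpha)$-coloring. Here the dependence can be removed by the random partitioning idea of Ghaffari and Lymouri [9]. For $\alpha\ge\log n$, hash the nodes into $\lceil\alpha/\log n\rceil$ classes. Each node can discard its neighbors in other classes without communication, and w.h.p. the remaining graph has arboricity $O(\log n)$. Coloring it as in [1], with a separate palette for each class, takes polylogarithmic time.

**What remains open.** For smaller arboricity, our bounds differ by a factor $\log n/\log\alpha$ and an additive polylogarithmic term. For $\alpha\ge\sqrt n$, Theorem 2 gives $n^{1/2-o(1)}$ rounds. We do not determine the complexity in that range.

### 1.4 An application to the load of message-passing algorithms

The proof of Theorem 2 counts only the possible views of a node, so it also applies to slow algorithms.

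**Corollary 2.** *Let $\varepsilon$ and $\alpha$ be as in Theorem 2. Consider a synchronous algorithm with $O(\log n)$-bit messages that runs for $n^{O(1)}$ rounds and has no capacity limit. Suppose that on every graph of arboricity at most $\alpha$, with probability at least $1/2$, it solves one of the four problems while no node sends or receives more than $\mu$ messages in total. Then $\mu=\Omega(\alpha)$.*

In particular, this holds for CONGEST algorithms in which nodes know their neighbors' identifiers and may compute with them arbitrarily.

### 1.5 A high-level presentation of the algorithm and the lower bound

#### 1.5.1 The algorithm

The main task is to spread the edges evenly over the network. Each node releases a linear sketch of its neighborhood, split into short pieces of total size $O(\alpha+\log n)$ words. The network then peels the graph using only these pieces. The amount of data halves in each phase, so the first phase dominates the cost. Once the edges are spread out, known sampling methods solve MIS and matching with only a constant number of expensive sorting steps.

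#### 1.5.2 The lower bound

We choose a small random set of *hubs* and join every other node to $a=\Theta(\alpha)$ of them. We then plant a matching among the non-hubs. A node cannot tell from its input whether one of its neighbors is a non-hub. Yet each of our problems forces the algorithm to produce a small set that covers the planted edges.

The hubs know a great deal, but they are few. Altogether they can send far fewer bits than there are planted edges. We show that, apart from the messages of the hubs, a typical transcript is consistent with exponentially many ways of planting additional uncovered edges. There are too many for the hubs' messages to rule out.

The difficulty is that an additional edge $\{i,j\}$ must be consistent with the behavior of both endpoints. With $o(a\log n)$ bits, a node can publish a short hash of each neighbor, which excludes all but a tiny fraction of the candidates. We must show that the candidates left by $i$ and by $j$ still agree often enough. After conditioning on the views of a few nodes, two typical views become almost independent. We then show that, on average, a node's view treats a non-hub much as it treats a hub.

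### 1.6 Related work

Schneider and Werthmann [16] compare the NCC with massively parallel computation. They simulate such computations when the capacity is at least $\alpha n^{\delta}$, also by first redistributing the edges. They prove an $\Omega(\alpha/(\kappa\log n))$ lower bound for triangle listing, which exploits the large output of that problem. Maximal matching in sublinear time under node congestion is the subject of the recent preprint [18]. We do not claim that Theorem 1 is the fastest algorithm for dense graphs.

Lower bounds with edges known to both endpoints have been proved in other models. Assadi, Kol and Oshman [2] treat one-round sketches for MIS and matching. Assadi, Kol and Zhang [3] prove an $\Omega(\log\log n)$ round bound on a shared blackboard. Pai, Pandurangan, Pemmaraju and Robinson [12] prove a quadratic message bound for comparison-based MIS algorithms. To our knowledge, no polynomial round lower bound was known in the NCC for the problems in Theorem 2.

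Our lower bound uses several established ideas. The block structure of the inputs comes from Pătraşcu's work on lopsided set disjointness [13]. Exposing one coordinate at a time is standard in disjointness arguments such as Razborov's [14]. The conditioning step is the correlation rounding of Barak, Raghavendra and Steurer [4]. The algorithm combines the peeling of Barenboim and Elkin [5] with the power-sum sketches of Becker et al. [6] and the sampling methods of [7, 8, 11].

### 1.7 Organization

Section 2 proves Theorem 1. Section 3, which can be read independently, proves Theorem 2 and Corollary 2.

## 2 The Algorithm

Throughout this section the capacity is standard. An *item* consists of $O(1)$ words.

### 2.1 Moving data

We use Goodrich's sorting theorem [10]: $n$ processors holding $S\ge2$ items each can sort them in $O(\log(nS)/\log S)$ steps, where in each step every processor sends and receives $O(S)$ items.

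**Lemma 2.1.** *Suppose that every node holds at most $S$ items, where $2\le S\le n^{O(1)}$. Each of the following operations takes $O(S/\log S+\operatorname{polylog}n)$ rounds w.h.p.*

1. *Sorting the items.*
2. *Deleting marked items and spreading the rest evenly.*
3. *For every $v\in[n]$, giving node $v$ the minimum value among the items with key $v$, or giving all these items a word held by $v$.*

*Proof.* One step of Goodrich's algorithm takes $O(S/\log n+1)$ rounds. Relay each item through a uniformly random node, as in [17], and perform each of its two hops in a uniformly random round. By Chernoff bounds, w.h.p. no capacity is exceeded, and any pair of nodes exchanges $O(1)$ items per round. This proves (1).

For (2), compute the new positions by prefix sums on a binary tree over the nodes, and route the items as above. For (3), let each node $v$ add an item with key $v$, sort by key, and run segmented prefix operations on the same tree. Then return the added item to $v$. ∎

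We call such an operation a *pass at load $S$*.

### 2.2 Collecting the edges

Let $\chi=\lceil\alpha/\log n\rceil$. Color the edges with $\chi$ colors using a $\Theta(\log n)$-wise independent hash function of their endpoints. Node 1 broadcasts the seed in polylogarithmic time.

Fix an orientation of $G$ with out-degrees at most $\alpha$. By the Chernoff bound for limited independence [15], w.h.p. every node has at most $d=O(\log n)$ outgoing edges of each color. Let $G'$ be the disjoint union of the color classes, on the vertex set $[n]\times[\chi]$. Then every subgraph of $G'$ has average degree at most $2d$.

Fix a prime $P\in(n,2n]$. The *sketch* of a vertex $(v,\ell)$ is the vector

$$\Big(\sum_u u^y \bmod P\Big)_{y=0}^{4d},$$

where $(u,\ell)$ ranges over its current neighbors. The first entry is the degree. If the degree is at most $4d$, then Newton's identities recover the neighbors from the sketch.

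> **Collect-edges**$(G,\alpha)$
> 1. Each node $v$ computes the sketches of $(v,1),\dots,(v,\chi)$.
> 2. While some vertex of $G'$ remains:
>    - (a) Decode every sketch of degree at most $4d$, record the edges found, and remove these vertices.
>    - (b) Subtract the recorded edges from the sketches of the remaining vertices.
> 3. Delete duplicate records.

**Lemma 2.2.** *W.h.p., Collect-edges takes $O(\alpha/\log\alpha+\operatorname{polylog}n)$ rounds and records every edge, with $O(\alpha+\log^2n)$ records at each node.*

*Proof.* Each iteration removes at least half of the remaining vertices, so there are $O(\log n)$ iterations. In iteration $\phi=0,1,\dots$, the sketches and the new records occupy $O(nd\chi/2^\phi)$ words in total.

Store each sketch as $4d+1$ items whose key is its vertex. For Step 2(b), turn each new record into an update whose key is its other endpoint. Spread the sketch items and the updates evenly, and sort them by key.

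Each node now combines the items it holds for each key, and updates to removed vertices are discarded. Only the first and last key at a node can also occur at other nodes. These keys are handled by segmented sums of $(4d+1)$-word vectors, in polylogarithmic time. Each updated sketch is kept by the node holding its first item. Since a sketch occupies $4d+1$ items, this adds only $O(d)$ words to the load of a node.

Thus iteration $\phi$ uses $O(1)$ passes at load $S_\phi=O(\alpha/2^\phi+\log n)$, and it creates $O(S_\phi)$ records at each node. Summing $S_\phi$ bounds the number of records. Summing $S_\phi/\log S_\phi+\operatorname{polylog}n$ bounds the time. ∎

### 2.3 Solving the problems

We use the following theorem of Blelloch, Fineman and Shun [7]. Order the vertices of a graph uniformly at random. Repeatedly select every vertex that precedes all its remaining neighbors, and delete the selected vertices and their neighbors. This produces the greedy MIS for that order, and w.h.p. it ends after $O(\log^2n)$ iterations. On the line graph it produces a maximal matching. In both cases an iteration takes $O(1)$ passes over the edges.

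*Proof of Theorem 1.* Run Collect-edges. Each BFS level then takes $O(1)$ passes at load $O(\alpha+\log^2n)$, which gives the bound for BFS. For the other two problems, let $\pi=1/\log^4n$.

For matching, we use filtering [11]. Sample each edge with probability $\pi$, compute a maximal matching of the sample, and delete the matched vertices. W.h.p. the sample has $O(n\alpha\pi+n)$ edges. A fixed vertex set spanning at least $2n/\pi$ edges spans no sampled edge with probability at most $e^{-2n}$. By a union bound over vertex sets, w.h.p. fewer than $2n/\pi$ edges remain. Compute a maximal matching of these edges.

For MIS, sample each vertex with probability $\pi$. Compute the random greedy MIS of the sample, and delete it together with its neighbors. W.h.p. the sample induces $O(n(\alpha\pi+\log n))$ edges, by a Chernoff bound on out-degrees.

As in [8], the remaining graph has maximum degree $O(\log n/\pi)$ w.h.p. To see this, expose the sampling decisions in the greedy order. If $v$ survives with $y$ surviving neighbors, then $y$ of its neighbors were undominated when examined, and no such neighbor was sampled. This has probability at most $(1-\pi)^y$. Compute an MIS of the remaining graph.

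Both algorithms use $O(1)$ passes at load $O(\alpha+\log^2n)$ and $O(\log^2n)$ passes at load $O(\alpha/\log^4n+\operatorname{polylog}n)$. The theorem follows from Lemma 2.1. ∎

## 3 The Lower Bound

Fix $\varepsilon\in(0,1/2)$ and an integer $1\le a\le n^{1/2-\varepsilon}$. We assume that $n$ is sufficiently large in terms of $\varepsilon$. All $o(\cdot)$ terms are uniform in $a$ and in the protocol. Set

$$N=\Big\lfloor\frac{n-2}{2a}\Big\rfloor,\qquad L=aN,\qquad q=\lceil n^{\varepsilon/2}\rceil,\qquad k=\lfloor n^{1-\varepsilon/2}\rfloor,$$

$$R=n^{\varepsilon/20},\qquad C=\frac{a\log R}{100},\qquad \Lambda=5aqC.$$

Then $L=(1/2-o(1))n$ and $\Lambda=o(n^{1-\varepsilon})$. We write $\operatorname{avg}$ for a uniform average.

### 3.1 The hard distribution

Fix disjoint sets $A,B\subseteq V$ of size $L$. Partition them into blocks $A_1,\dots,A_a$ and $B_1,\dots,B_a$ of size $N$. The other nodes are *spare*; their number is between $2$ and $2a+1$. We state definitions for nodes of $A$. Those for $B$ are symmetric.

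1. **Hubs.** In each block $B_b$, draw $q$ independent uniform nodes $u_{b,1},\dots,u_{b,q}$. Do the same in each block of $A$, and let $H$ denote all these choices. The chosen nodes are *hubs*. The other nodes of $A\cup B$ are *ordinary*. Hubs and spare nodes are *helpers*, and there are at most $5aq$ of them.
2. **Planted edges.** Let $M$ be a uniformly random matching of size $k$ between the ordinary nodes of $A$ and those of $B$.
3. **Rows.** A *null row* is a random vector $Y\in B_1\times\dots\times B_a$ with $Y_b=u_{b,s_b}$, where $s_1,\dots,s_a$ are independent and uniform in $[q]$. Each ordinary $i\in A$ independently draws a null row. If $\{i,j\}\in M$ and $j\in B_b$, then coordinate $b$ is replaced by $j$. The result is the *row* $X_i$.

Let $G_0$ join every ordinary node to the entries of its row. The neighbors of an ordinary node in $G_0$ are exactly these $a$ entries.

The input graph $G$ may extend $G_0$ by a rule fixed in advance. The rule may add edges between helpers as a function of $H$, and it may join a fixed spare node to all ordinary nodes of $A$. In every case, the input of an ordinary node is determined by its identifier and its row.

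A *protocol* is a deterministic synchronous algorithm, together with a deterministic rule for dropping messages. Each node outputs a bit, and $U$ denotes the set of nodes that output 1. The *view* of a node lists the messages it sends and receives, with their rounds and addresses, and its output bit. A protocol has *cost at most $C$* if the view of each node $v$ always lies in a fixed set $\Sigma_v$ of size at most $2^C$.

**Proposition 3.1.** *For any protocol of cost at most $C$, the probability that $U$ meets every edge of $M$ and contains at most $L/100$ ordinary nodes is at most $1/5$.*

We fix such a protocol until the proposition is proved.

### 3.2 Transcripts and test functions

A *transcript* is a tuple $\tau\in\prod_v\Sigma_v$ in which the incoming messages are those that the network delivers, given the outgoing ones.

For $i\in A$ and $\sigma\in\Sigma_i$, let $F(i,\sigma)\subseteq B_1\times\dots\times B_a$ be the set of rows consistent with $\sigma$. That is, $x\in F(i,\sigma)$ if node $i$, given row $x$ and the incoming messages of $\sigma$, produces the outgoing messages and the output bit of $\sigma$. This set does not depend on $H$.

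For fixed $H$ and a matching $M$ of any size between the ordinary nodes of $A$ and $B$, define

$$Z(\tau,M)=\prod_{i\text{ ordinary}}\Pr[X_i\in F(i,\tau_i)\mid H,M].$$

**Claim 3.2.** *Fix $H$.*

1. *Any assignment of rows to the ordinary nodes is consistent with at most $2^\Lambda$ transcripts.*
2. *For every $M$, we have $\sum_\tau Z(\tau,M)\le2^\Lambda$.*
3. *For every $M$ of size $k$, we have $\Pr[\tau\mid H,M]\le Z(\tau,M)$.*

*Proof.* The views of the helpers and the rows of the ordinary nodes determine a consistent transcript, by induction on the rounds. The helpers have at most $2^\Lambda$ joint views, which gives (1).

The rows are independent given $H$ and $M$. Hence $Z(\tau,M)$ is the probability that all rows are consistent with $\tau$. This gives (3), and together with (1) it gives (2). ∎

We next measure how well a view tolerates a given neighbor. For $i\in A$, $\sigma\in\Sigma_i$, a row $x$ and a node $z\in B_b$, let

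$$f_b(z)=\Pr_Y\big[(x_1,\dots,x_{b-1},z,Y_{b+1},\dots,Y_a)\in F(i,\sigma)\big],\qquad \bar f_b=\operatorname{avg}_s f_b(u_{b,s}).$$

The function $f_b$ depends on $H$ only through the hubs of $B_{b+1},\dots,B_a$.

Let $\Gamma=\{(1+1/n)^{-\ell}:\ell=0,\dots,n^3\}$. Every choice of $\sigma$, $x$ and $\lambda\in\Gamma^a$ defines a *test function* $g:B\to[0,R]$ by

$$g(z)=\min\{f_b(z)/\lambda_b,\;R\}\qquad(z\in B_b).$$

Let $\mathcal G_i$ consist of these functions and the zero function.

**Definition 3.3.** The choice $H$ is *good* if all hubs are distinct and, for all $i\in A$ and $g,g'\in\mathcal G_i$, the function $\varphi=(1-g)(1-g')$ satisfies

$$\operatorname{avg}_{z\in B}\varphi(z)\le\operatorname{avg}_{b,s}\varphi(u_{b,s})+\tfrac1{100}.\tag{1}$$

The symmetric condition is required for all $i\in B$.

**Claim 3.4.** *$H$ is good with probability $1-o(1)$.*

*Proof.* Two hubs coincide with probability $O(aq^2/N)=O(n^{-\varepsilon})$.

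Fix $i$ and the parameters that define $g$ and $g'$. Expose the hubs of $B$ one at a time, in decreasing order of $b$. The restriction of $\varphi$ to $B_b$ is determined before any hub of $B_b$ is exposed. Therefore the $aq$ quantities

$$\operatorname{avg}_{z\in B_b}\varphi(z)-\varphi(u_{b,s})$$

are martingale differences, each bounded by $2R^2$ in absolute value. By Azuma's inequality, (1) fails with probability $\exp(-\Omega(aq/R^4))$.

There are $2^{O(a\log n)}$ choices of $i$ and the parameters, while $q/R^4\ge n^{3\varepsilon/10}$. A union bound completes the proof. ∎

### 3.3 Most transcripts leave room for more edges

Fix a good $H$, a matching $M$ of size $k$, and a transcript $\tau$ that has positive probability. An ordinary node is *plain* if it is unmatched in $M$. A plain node is *free* if it is not in $U$.

Let $\mu_i$ be the law of $X_i$ given $H$ and $M$. For each ordinary $i$, independently draw a new row $X'_i$ from $\mu_i$ conditioned on $F(i,\tau_i)$.

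Consider a plain node $i\in A$. Set

$$w_i=\Pr[Y\in F(i,\tau_i)]>0,\qquad \rho_i(z)=\frac{\Pr[Y^z\in F(i,\tau_i)]}{w_i},$$

where $Y^z$ is a null row with $z$ substituted in the coordinate of its block. Thus $\rho_i(z)$ is the factor by which the term of $i$ in $Z$ changes when $i$ is given the planted neighbor $z$.

From now on, $f_b$ and $\bar f_b$ are evaluated at $\sigma=\tau_i$ and $x=X'_i$. The probability of a prefix $(x_1,\dots,x_{b-1})$ under $X'_i$ is its probability under $Y$, multiplied by $\bar f_b/w_i$. It follows that

$$\mathbf E\big[f_b(z)/\bar f_b\;\big|\;\tau\big]\le\rho_i(z)\qquad(z\in B_b),\tag{2}$$

$$\Pr\big[X'_{i,b}=u_{b,s}\;\big|\;\tau,X'_{i,1},\dots,X'_{i,b-1}\big]=\frac{f_b(u_{b,s})}{q\,\bar f_b}.\tag{3}$$

The first relation is an inequality because prefixes with $\bar f_b=0$ never occur under $X'_i$.

Let $\lambda_b$ be the least element of $\Gamma$ that is at least $\bar f_b$. Since $\bar f_b\ge q^{-a}$, we have $\lambda_b\le(1+1/n)\bar f_b$. Let $g$ be the test function defined by $(\tau_i,X'_i,\lambda)$.

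For a free node $i$, put $g_i(z)=\mathbf E[g(z)\mid\tau]$. For every other node of $A\cup B$, put $g_i=0$. With $H$ and $M$ fixed, $g_i$ depends only on the view $\tau_i$, and it takes values in $[0,R]$. By (2), $g_i\le\rho_i$ for every free $i$.

**Definition 3.5.** The pair $(\tau,M)$ is *rich* if

$$\operatorname{avg}_{i\in A,\,j\in B}\;g_i(j)\,g_j(i)\ge\tfrac14.$$

**Lemma 3.6.** *Fix a good $H$ and any $M$ of size $k$. Let $\mathcal E$ be the event that $U$ contains at most $L/100$ ordinary nodes and $(\tau,M)$ is not rich. Then $\Pr[\mathcal E\mid H,M]<1/10$.*

Suppose that the lemma fails. For the rest of this subsection, $\tau$ is drawn conditioned on $\mathcal E$, and $X'$ is drawn given $\tau$ as above. By Claim 3.2,

$$\Pr[\tau]\le10\,Z(\tau,M).\tag{4}$$

We derive a contradiction from three claims. The first makes typical views almost independent. Let $m=\lceil CR^5\rceil$.

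**Claim 3.7.** *There is a set $K$ of fewer than $m$ nodes with the following property. Let $W=(\tau_v)_{v\in K}$ and $\bar g_i(z)=\mathbf E[g_i(z)\mid W]$. Then*

$$\operatorname{avg}_{i\in A,\,j\in B}\big|\mathbf E[g_i(j)g_j(i)]-\mathbf E[\bar g_i(j)\bar g_j(i)]\big|\le R^{-1/2}.$$

*Proof.* For any $i_1,\dots,i_m\in A$ and $j\in B$, the chain rule for mutual information gives

$$\sum_{\ell=1}^m I(\tau_{i_\ell};\tau_j\mid\tau_{i_1},\dots,\tau_{i_{\ell-1}})\le C.$$

Average over $j$ and over independent uniform $i_1,\dots,i_m$. Some choice of $\ell$ and of $K=\{i_1,\dots,i_{\ell-1}\}$ then satisfies $\operatorname{avg}_{i,j}I(\tau_i;\tau_j\mid W)\le C/m$.

Given $W$, compare the joint law of $(\tau_i,\tau_j)$ with the product of its marginals. By Pinsker's and Jensen's inequalities, their total variation distance is at most $\sqrt{C/m}\le R^{-5/2}$ on average. The product $g_i(j)g_j(i)$ is a function of $(\tau_i,\tau_j)$ with values in $[0,R^2]$, so the claim follows. ∎

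The second claim shows that $W$ and the helpers reveal almost nothing about a typical row. For a plain node $i\in A$, let

$$p_i(b,s)=q\Pr[X'_{i,b}=u_{b,s}\mid W].$$

For the other nodes of $A$, let $p_i(b,s)=1$.

**Claim 3.8.** $\operatorname{avg}_{i\in A,b,s}\mathbf E\,|p_i(b,s)-1|=o(1/R)$.

*Proof.* Let $\mu=\prod_i\mu_i$. For any assignment $x$ of rows, (4) and Claim 3.2(1) give

$$\Pr[X'=x]=\sum_{\tau\text{ consistent with }x}\Pr[\tau]\,\frac{\mu(x)}{Z(\tau,M)}\le10\cdot2^\Lambda\mu(x).$$

Write $D$ for relative entropy. Then $D(X'\,\|\,\mu)\le\Lambda+4$. Also, $W$ has entropy at most $mC$. Relative entropy with respect to a product measure is superadditive, so

$$\sum_i\mathbf E\,D\big((X'_i\mid W)\,\|\,\mu_i\big)\le D(X'\,\|\,\mu)+I(X';W)\le\Lambda+4+mC\le n^{1-\varepsilon}.$$

The last step uses $mC=O(a^2R^5\log^2n)=o(n^{1-\varepsilon})$.

For a plain node $i$, each coordinate of $\mu_i$ is uniform on the $q$ hubs of its block. By Pinsker's and Jensen's inequalities, the average in the claim is at most $2\sqrt{n^{1-\varepsilon}/L}=o(1/R)$. ∎

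The third claim is where we use that a node communicates much less than $\log R$ bits per neighbor.

**Claim 3.9.** $\operatorname{avg}_{i\in A,\,z\in B}\mathbf E\,(1-\bar g_i(z))^2\le1/25$. *The same holds with $A$ and $B$ exchanged.*

*Proof.* We first treat the case that $z$ is a hub. Fix a plain $i\in A$, and let $\xi_b=f_b(X'_{i,b})/\bar f_b$. We have $\bar f_1=w_i$, $\bar f_{b+1}=f_b(X'_{i,b})$ and $f_a(X'_{i,a})=1$. Hence

$$\prod_{b=1}^a\xi_b=1/w_i.$$

A view $\sigma$ of node $i$ occurs with probability at most $10\Pr[Y\in F(i,\sigma)]$, and there are at most $2^C$ views. Thus $\Pr[w_i<2^{-C-y}]\le10\cdot2^{-y}$ for every $y\ge0$. Integrating gives $\mathbf E\log(1/w_i)\le C+5$.

By (3) and the inequality $y\log(1/y)\le1$, the negative part of $\log\xi_b$ has expectation at most 1. So the expected positive parts sum to at most $C+5+a$. By Markov's inequality,

$$\operatorname{avg}_b\Pr[\xi_b>R]\le\frac{C+5+a}{a\log R}=\frac1{100}+o(1).\tag{5}$$

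By (3), $p_i(b,s)=\mathbf E[f_b(u_{b,s})/\bar f_b\mid W]$. Since $g\le f_b/\bar f_b$ on $B_b$, we get

$$\bar g_i(u_{b,s})\le p_i(b,s).$$

Whenever $f_b(z)/\bar f_b\le R$, we have $g(z)\ge(1-1/n)f_b(z)/\bar f_b$. Applying (3) again gives

$$\operatorname{avg}_s\mathbf E\,\bar g_i(u_{b,s})\ge(1-1/n)\Pr[i\notin U\text{ and }\xi_b\le R].$$

Now average over $i$. We always have $\operatorname{avg}_s p_i(b,s)=1$. Nodes that are not plain form an $o(1)$ fraction of $A$, and they also satisfy $\bar g_i\le p_i$. On $\mathcal E$, at most $L/100$ ordinary nodes lie in $U$. Together with (5), this yields

$$\operatorname{avg}_{i,b,s}\mathbf E\big[p_i(b,s)-\bar g_i(u_{b,s})\big]\le\frac2{100}+o(1).\tag{6}$$

For $0\le y\le\min\{p,R\}$, we have

$$(1-y)^2\le(p-y)+R\,|p-1|.$$

Indeed, the left side is at most $1-y$ when $y\le1$, and at most $R(p-1)$ when $y>1$. Combining this with (6) and Claim 3.8 gives

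$$\operatorname{avg}_{i,b,s}\mathbf E\,(1-\bar g_i(u_{b,s}))^2\le\frac2{100}+o(1).\tag{7}$$

It remains to pass from hubs to all nodes. For every value of $W$, the function $\bar g_i$ is a convex combination of members of $\mathcal G_i$. Hence $(1-\bar g_i)^2$ is a convex combination of products $(1-g)(1-g')$, and it satisfies (1). By (7), the average in the claim is at most $3/100+o(1)\le1/25$.

Neither this argument nor the proof of Claim 3.8 uses which side contains $K$. Both therefore apply with $A$ and $B$ exchanged. ∎

*Proof of Lemma 3.6.* Write $\bar g_i(j)=1-e$ and $\bar g_j(i)=1-e'$, and expand their product. By Claim 3.9 and the Cauchy–Schwarz inequality,

$$\operatorname{avg}_{i,j}\mathbf E[\bar g_i(j)\bar g_j(i)]\ge1-\frac15-\frac15-\frac1{25}=\frac{14}{25}.$$

By Claim 3.7, $\mathbf E\,\operatorname{avg}_{i,j}g_i(j)g_j(i)\ge14/25-o(1)>1/4$. This is impossible, because no pair $(\tau,M)$ in $\mathcal E$ is rich. ∎

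### 3.4 Completing the analysis

We now show that a rich transcript rarely covers the planted edges.

**Lemma 3.10.** *Fix a good $H$. The probability, over $M$ and the rows, that $(\tau,M)$ is rich and $U$ meets every edge of $M$ is $o(1)$.*

*Proof.* Let $\mathcal R$ be the set of such pairs that have positive probability, and let $t=\lfloor k/16\rfloor$.

Fix $(\tau,M)\in\mathcal R$, and give each pair $(i,j)\in A\times B$ the weight $g_i(j)g_j(i)$. Only pairs of free nodes have positive weight. Each weight is at most $R^2$, and the total weight is at least $L^2/4$. After fewer than $t$ disjoint pairs have been chosen, the pairs disjoint from them still have total weight at least

$$L^2/4-2tLR^2\ge L^2/8.$$

Summing over the matchings $M^+$ of size $t$ on the free nodes, we obtain

$$\sum_{M^+}\;\prod_{\{i,j\}\in M^+}g_i(j)g_j(i)\ge\frac{(L^2/8)^t}{t!}.$$

Adding $M^+$ to $M$ multiplies $Z(\tau,M)$ by $\prod_{\{i,j\}\in M^+}\rho_i(j)\rho_j(i)$. Since $\rho_i\ge g_i$ for free nodes,

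$$\sum_{M^+}Z(\tau,M\cup M^+)\ge\frac{(L^2/8)^t}{t!}\,Z(\tau,M).\tag{8}$$

The pair $(\tau,M\cup M^+)$ determines $M$. Indeed, $\tau$ determines $U$, and $M$ consists of exactly those edges of $M\cup M^+$ that meet $U$.

Let $\nu_\ell$ be the number of matchings of size $\ell$ between the ordinary nodes of $A$ and $B$. Summing (8) over $\mathcal R$ and applying Claim 3.2(2) gives

$$\frac{(L^2/8)^t}{t!}\sum_{(\tau,M)\in\mathcal R}Z(\tau,M)\le2^\Lambda\,\nu_{k+t}.$$

We have $\nu_{\ell+1}/\nu_\ell\le L^2/(\ell+1)$, so $\nu_{k+t}/\nu_k\le(L^2/k)^t$. By Claim 3.2(3), the probability in the lemma is at most

$$\frac1{\nu_k}\sum_{(\tau,M)\in\mathcal R}Z(\tau,M)\le2^\Lambda\,t!\Big(\frac8k\Big)^t\le2^{\Lambda-t}=o(1).\qquad∎$$

*Proof of Proposition 3.1.* If the event in the proposition occurs, then $H$ is not good, or the event of Lemma 3.6 occurs, or the event of Lemma 3.10 occurs. By Claim 3.4 and these two lemmas, the total probability is at most $1/10+o(1)\le1/5$. ∎

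*Proof of Theorem 2.* Let $a=\lfloor\alpha/500\rfloor$. For each problem we specify a graph $G$ of arboricity at most $\alpha$, and we derive the set $U$ from the output.

**Vertex cover and maximal matching.** Take $G=G_0$. Deleting the ordinary nodes first shows that the arboricity is at most $a$. The hubs, together with one endpoint of each planted edge, form a vertex cover of size at most $2aq+k=O(n^{1-\varepsilon/2})$. An $n^{\varepsilon/4}$-approximate cover therefore has $o(n)$ nodes, and we take it as $U$. The endpoints of a maximal matching form a 2-approximate cover, so they serve equally well.

**BFS.** Let $r$ and $r'$ be spare nodes, with $r$ as the source. Join $r$ to all ordinary nodes of $A$, and join $r'$ to all other helpers. The arboricity is at most $a+1$, and all nodes are within distance 3 of $r$. An ordinary node of $B$ is at distance 2 exactly when it is matched in $M$. Let $U$ be the set of nodes at distance 2. It meets every edge of $M$ and contains exactly $k$ ordinary nodes.

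**MIS.** Partition the hubs into at most $2aq/\alpha+1$ groups of size at most $\alpha$, and make each group a clique. Deleting the ordinary nodes first shows that the arboricity is at most $\alpha$. Let $U$ be the complement of the MIS. It meets every edge of $M$.

With probability $1-o(1)$, the hubs are distinct and, by a Chernoff bound, each has at most $2L/q$ ordinary neighbors. An MIS contains at most one hub from each group. Every ordinary node in $U$ is matched in $M$ or adjacent to one of these hubs. The number of ordinary nodes in $U$ is therefore at most

$$2k+\Big(\frac{2aq}{\alpha}+1\Big)\frac{2L}{q}\le\Big(\frac4{500}+o(1)\Big)L\le\frac L{100}.$$

In all four cases, the algorithm produces a set $U$ as in Proposition 3.1 with probability at least $1/2-o(1)$. Fix a deterministic rule for dropping messages, and fix the random bits so as to preserve this probability.

In $T$ rounds, a node has at most $2^{1+O(T\kappa\log n)}$ possible views. If $T\kappa<c\alpha$ for a sufficiently small $c=c(\varepsilon)>0$, this is at most $2^C$. That contradicts Proposition 3.1. ∎

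*Proof of Corollary 2.* Let each node stop sending after $\mu$ messages, and let the network stop delivering to a node after $\mu$ messages. This does not change any execution that respects the load bound. Each message, together with its address and round number, is described by $O(\log n)$ bits. A node therefore has at most $2^{1+O(\mu\log n)}$ possible views. The reductions above and Proposition 3.1 give $\mu=\Omega(\alpha)$. ∎
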